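\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
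\newcommand{\uv}{\underline v}
\newcommand{\uw}{\underline w}
\newcommand{\one}{\mathbf 1}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Double-Obstacle Quasi-Variational Inequalities and Their\\ Probabilistic Representation by Double Penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Perninge on quasi-variational inequalities with two solution-dependent obstacles. The theorem states that there is a unique viscosity solution, and identifies it both as the value of a game of impulse control against randomized impulse control and as a non-linear Snell envelope. We penalize the two obstacles simultaneously, at different rates. The penalized equations are solved by ordinary backward stochastic differential equations (BSDEs), they converge by the comparison principle, and one It\^o formula yields nearly optimal strategies for both players. Neither reflected BSDEs nor optimal stopping theory is used.

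We also observe that the no-free-loop condition in the original statement cannot be satisfied. Our proof does not exploit this. It is carried out under a weaker condition that holds in natural examples.
\end{abstract}

\section{Introduction}
This paper concerns the double-obstacle quasi-variational inequality (QVI)
\begin{align}\label{qvi}
\begin{cases}
\min\big\{v-\cW v,\ \max\{v-\cM v,\ -\partial_tv-\cL v-f(t,x,v,\sigma^\top\nabla v)\}\big\}=0\quad\text{on }[0,T)\times\R^d,\\
v(T,\cdot)=\psi,
\end{cases}
\end{align}
in which $\cL:=a\cdot\nabla+\frac12\Tr(\sigma\sigma^\top\nabla^2)$ and, for all $t\in[0,T]$,
\begin{align*}
\cW v(t,x):=\sup_{b\in U}\{v(t,x+\xi(t,x,b))-\ell(t,x,b)\},\qquad
\cM v(t,x):=\inf_{e\in E}\{v(t,x+\gamma(t,x,e))+\chi(t,x,e)\}.
\end{align*}

Perninge \cite{P} gave two probabilistic descriptions of its solution. The first is a zero-sum game. The maximizer chooses an impulse control $u=(\tau_j,\beta_j)_{j\le N}$. The impulses of the minimizer occur at the atoms of a Poisson random measure $\mu$, and the minimizer chooses a density $\nu$ for its intensity. The state $X=X^{t,x;u}$ solves
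\begin{align}\label{sde}
X_s=x+\int_t^sa(r,X_r)dr+\int_t^s\sigma(r,X_r)dW_r+\int_t^s\!\!\int_E\gamma(r,X_{r-},e)\mu(dr,de)+\sum_{j\le N}\one_{[\tau_j\le s]}\xi(\tau_j,X^-_j,\beta_j).
\end{align}
Here $X_j^-:=X^{t,x;[u]_{j-1}}_{\tau_j}$ is the state just before the $j$th impulse, and $[u]_k$ consists of the first $k\wedge N$ impulses of $u$. Put $\ell_j:=\ell(\tau_j,X_j^-,\beta_j)$ and $\Xi_s:=\sum_{j\le N}\one_{[\tau_j<s]}\ell_j$. The payoff $P=P^{t,x;u,\nu}$ is given by the BSDE
\begin{align}\nonumber
P_s&=\psi(X_T)+\int_s^T\Big(f(r,X_r,P_r,Q_r)+\int_E\big(R_r(e)+\chi(r,X_r,e)\big)\nu_r(e)\lambda(de)\Big)dr\\
&\quad-\int_s^TQ_rdW_r-\int_s^T\!\!\int_ER_r(e)\mu(dr,de)-\Xi_T+\Xi_s.\label{payoff}
\end{align}

The second description is a stopping problem whose reward depends on its own value. Let $X^{t,x}$ solve \eqref{sde} with $N=0$. One seeks a family of processes with
\begin{align}\label{snell}
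Y^{t,x}_s=\esssup_{\tau\in\cT_s}Y^{t,x;\tau}_s,
\end{align}
where $Y^{t,x;\tau}$ is the first component of the maximal solution to the BSDE with constrained jumps
\begin{align}\label{cbsde}
\begin{cases}
Y_s=\Psi(\tau,X^{t,x}_\tau)+\int_s^\tau f(r,X^{t,x}_r,Y_r,Z_r)dr-\int_s^\tau Z_rdW_r-\int_s^\tau\!\int_EV_r(e)\mu(dr,de)-(K_\tau-K_s),\\
V_r(e)+\chi(r,X^{t,x}_{r-},e)\ge0,\qquad d\Prob\otimes dr\otimes\lambda(de)\text{-a.e.}
\end{cases}
\end{align}
The reward is $\Psi:=\one_{[t<T]}\cW Y+\one_{[t=T]}\psi$, formed from the function $Y(t,x):=Y^{t,x}_t$.

The main theorem of \cite{P} says that \eqref{qvi} has a unique viscosity solution $v$, and that $v(s,X_s^{t,x})$ is both the value of the game and the only solution of \eqref{snell}--\eqref{cbsde}. The proof there approximates $v$ from two sides. The lower approximations iterate the non-linear Snell envelope developed in \cite{Pgame,Pstop}, and the upper ones solve the QVIs with non-local drivers of \cite{Pnonlocal}. Each sequence is tied to the game by concatenating constrained or reflected BSDEs.

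We use instead one family of equations without obstacles,
\begin{align}\label{pen}
-\partial_tw-\cL w-f(t,x,w,\sigma^\top\nabla w)=m(\cW w-w)^+-n\int_E\big(w(t,x+\gamma)+\chi-w\big)^-\lambda(de).
\end{align}
The right-hand side is Lipschitz in $w$, so Picard iteration of Brownian BSDEs gives a solution $v_{n,m}$. If $n\to\infty$ and $m/n\to\infty$, the lower obstacle takes priority, as it does in \eqref{qvi}. The comparison principle, which uniqueness requires in any case, then gives $v_{n,m}\to v$. Since $v_{n,m}$ comes from a BSDE, it obeys an It\^o formula along every controlled path, and both descriptions of $v$ follow from the signs of the terms in that formula.

One hypothesis needs attention. No coefficients satisfy the no-free-loop condition of \cite{P}, so the theorem as printed there has no instances (Remark~\ref{rem:loop}). We make no use of this fact. We prove all conclusions of the theorem under Assumption~\ref{ass:loop}, which is weaker and can be satisfied.\\

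\textbf{Related literature} Penalization of a single impulse obstacle is classical; see \cite{BL} and, for error estimates, \cite{RZ}. The integral penalty in \eqref{pen}, its bang-bang density and the BSDEs with constrained jumps come from \cite{KMPZ}. Two penalties, removed one after the other, appear in \cite{DHM} for switching games and in \cite{CCP} for reflected BSDEs with constrained jumps. Our passage to the limit is the method of relaxed limits of Barles and Perthame \cite{BP}.

Cosso \cite{Cosso} solved double-obstacle QVIs whose costs do not depend on the state. The work closest to ours is \cite{P}, from which we take the model, the weight \eqref{weight} and the idea of Lemma~\ref{lem:off}. That idea is familiar from switching games \cite{IK,DHM}. The sequel \cite{Pnext} treats the game without randomization and keeps the loop condition of \cite{P}. No result of \cite{P,Pnonlocal,Pgame,Pstop,Pnext} is used below.\\

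\textbf{Outline} Section~\ref{sec:prel} contains the assumptions and the standard results that we quote. The theorem is stated in Section~\ref{sec:game}, together with the basic estimates. Section~\ref{sec:visc} constructs the solution and shows that it is the value of the game. Section~\ref{sec:rep} treats the Snell envelope. The comparison principle is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
The sets $U,E\subset\R^d$ are non-empty and compact. A complete probability space carries a $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $\mu$ on $[0,T]\times E$ with intensity $dt\otimes\lambda(de)$. Their augmented filtration is $\bbF=(\cF_t)$. Points of $\cD:=[0,T]\times\R^d$ are written $\zeta=(t,x)$, and $\|\cdot\|_p$ is the norm of $L^p(\Prob)$.
\begin{itemize}
\item $\Pi^g$ consists of the functions on $\cD$ that grow at most polynomially in $x$, uniformly in $t$, and $\Pi^g_c$ of the continuous ones. $\cT_s$ is the set of stopping times with values in $[s,T]$.
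\item In a solution of a BSDE, the first component is adapted and \cadlag\ with square integrable supremum (in \eqref{payoff} this applies to $P-\Xi$). The integrands are predictable and square integrable. The process $K$ is predictable, \cadlag, non-decreasing and square integrable, and starts from $0$. A solution is \emph{maximal} if its first component dominates that of every other solution.
\item $\mathfrak S^2$ consists of the families $(Y^{t,x})_{(t,x)\in\cD}$ such that $Y^{t,x}$ is \cadlag\ on $[t,T]$, is adapted to the increments of $W$ and $\mu$ after $t$, has square integrable supremum, and $(t,x)\mapsto Y^{t,x}_t$ is a function in $\Pi^g_c$.
\item An impulse control from time $s\ge t$ is a non-decreasing sequence $\tau_j\in\cT_s$ with $\cF_{\tau_j}$-measurable marks $\beta_j\in U$, and $N:=\#\{j:\tau_j<T\}$. It belongs to $\bar\cU_s$ if $\Xi_T\in L^2$. It belongs to the \emph{feedback} class $\cU_s^{t,x}$ if, in addition, each $\tau_j$ is a stopping time for the augmented filtration of $X^{t,x;[u]_{j-1}}$ and $\beta_j$ is measurable at $\tau_j$ for that filtration.
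\item $\bar\cV$ is the set of bounded predictable maps $\nu:[0,T]\times\Omega\times E\to[0,\infty)$. The feedback class $\cV^{t,x}$ consists of the maps $u\mapsto\nu(u)\in\bar\cV$ such that $\nu(u)$ is predictable for the augmented filtration of $X^{t,x;u}$.
\item For a function $w$ on $\cD$, we put $G_ew(t,x):=w(t,x+\gamma(t,x,e))+\chi(t,x,e)-w(t,x)$ and
\begin{align*}
\cK w:=\int_E(G_ew)^-\lambda(de),\qquad \Delta_jw:=w\big(\tau_j,X_j^-+\xi(\tau_j,X_j^-,\beta_j)\big)-w(\tau_j,X_j^-).
\end{align*}
\end{itemize}

\subsection{Assumptions}
\begin{ass}\label{ass:fwd}
The measure $\lambda$ is finite and has support $E$. The functions $a,\sigma,\xi,\gamma$ are jointly continuous, and $a,\sigma$ are Lipschitz in $x$, uniformly in $t$. For some $K_0>0$,
\begin{align}\label{inward}
|x+\xi(t,x,b)|\vee|x+\gamma(t,x,e)|\le K_0\vee|x|.
\end{align}
\end{ass}

\begin{ass}\label{ass:bwd}
The driver $f$ is continuous in $(t,x)$, uniformly in $(y,z)$, and is $k_f$-Lipschitz in each of $y$ and $z$. The functions $\psi$, $\ell$, $\chi$ and $f(\cdot,0,0)$ are continuous and of polynomial growth in $x$. Moreover, $\ell\ge\delta>0$, $\chi\ge0$, and $\cW\psi\le\psi\le\cM\psi$ at time $T$.
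\end{ass}

These are the hypotheses of \cite{P}, except that we do not need $\gamma$ to be Lipschitz and that two points are made explicit. First, continuity of $a,\sigma$ in $t$ is not listed in \cite{P}. It is used there when passing to the limit in jets, and it is assumed in \cite{Pstop}, on which \cite{P} rests. Without it, \eqref{qvi} could be changed at a single time without changing the game. Second, \cite{P} sets $\cW Y(T,\cdot)=Y(T,\cdot)$ and leaves $Y(T,\cdot)=\psi$ implicit. Our $\Psi$ expresses both conventions.

Given $t$, a compact $S\subset\R^d$ and $g:S\to\R$, define $\cW_Sg$ and $\cM_Sg$ like $\cW$ and $\cM$ at time $t$, but allow only impulses that land in $S$. Here $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

\begin{ass}\label{ass:loop}
There are no $t\in[0,T]$, non-empty compact $S\subset\R^d$ and continuous $g:S\to\R$ such that every $x\in S$ satisfies $g(x)=\cW_Sg(x)$ or $g(x)=\cM_Sg(x)$.
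\end{ass}

\begin{rem}\label{rem:loop}
A \emph{chain} at time $t$ is a sequence $(x_j,c_j)_{j\ge0}$ with $c_0=0$ in which each step adds either $(\xi,\ell)(t,x_j,b)$ for some $b\in U$ or $(\gamma,-\chi)(t,x_j,e)$ for some $e\in E$. Assumption 2.6 of \cite{P} asks, for each $t$ and each ball, for numbers $h_1,h_2>0$ such that all chains starting in the ball satisfy
\begin{align}\label{oldloop}
\kappa\ge1,\quad|x_\kappa-x_0|\le h_1\qquad\Longrightarrow\qquad|c_\kappa|\ge h_2.
\end{align}
By \eqref{inward}, the states of a chain are bounded. If the $c_j$ are bounded too, then some pairs of terms are arbitrarily close, and the piece between them violates \eqref{oldloop}. Thus \eqref{oldloop} excludes every infinite chain with bounded costs. This has two consequences.
\begin{enumerate}[a)]
\item \emph{Condition \eqref{oldloop} implies Assumption~\ref{ass:loop}.} Given $(t,S,g)$ as in that assumption, follow at each point an impulse that attains the active obstacle. This gives an infinite chain in $S$ with bounded costs $c_j=g(x_j)-g(x_0)$.
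\item \emph{Condition \eqref{oldloop} never holds.} Take a $\xi$-step when $c_j\le0$ and a $\gamma$-step when $c_j>0$. Since $\ell$ and $\chi$ are non-negative and bounded on balls, the $c_j$ stay bounded.
\end{enumerate}
The corresponding condition for switching games \cite{DHM} avoids b) because it concerns only loops without repeated modes.

Assumption~\ref{ass:loop} holds, for example, if $\chi>0$ and every impulse that moves the state strictly decreases $|x|$. Indeed, neither equality is then possible at a point of $S$ of least norm. It also holds for resets $x+\xi=b$, $x+\gamma=e$ with constant positive costs $\ell\ne\chi$. In that case no player moves twice in a row in the chain of a), since a single reset would be better. Hence $c_{2j}=j(\ell-\chi)$, which is unbounded.
\end{rem}

\subsection{Viscosity solutions}
For the Snell envelope we also need \eqref{qvi} with a frozen lower obstacle. To cover both cases at once, let $\cN$ denote either $\cW$ or the constant operator $\cN w=h$, where $h\in\Pi^g_c$ and $h(T,\cdot)\le\psi$. We write $J^\pm$ and $\bar J^\pm$ for the parabolic jets and their closures \cite[Section 8]{CIL}, relative to $\cD$, and set
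\begin{align*}
F(\zeta,y,p,q,M):=-p-a(\zeta)\cdot q-\tfrac12\Tr(\sigma\sigma^\top(\zeta)M)-f(\zeta,y,\sigma^\top(\zeta)q).
\end{align*}

\begin{defn}
A locally bounded l.s.c.\ function $w$ is a \emph{supersolution} if $w(T,\cdot)\ge\psi$ and
\begin{align*}
\min\big\{(w-\cN w)(\zeta),\ \max\{(w-\cM w)(\zeta),\ F(\zeta,w(\zeta),p,q,M)\}\big\}\ge0
\end{align*}
whenever $t<T$ and $(p,q,M)\in\bar J^-w(\zeta)$. A \emph{subsolution} is u.s.c.\ and satisfies the reverse inequalities, with $\bar J^+$. A function $v$ with $v(T,\cdot)=\psi$ is a \emph{viscosity solution} if $v_*$ is a supersolution and $v^*$ is a subsolution, the envelopes being taken along times smaller than $T$.
\end{defn}

The relaxed limits $\uv(\zeta)$ and $\bar v(\zeta)$ of a locally uniformly bounded sequence $w_k$ are the lower and upper limits of $w_k(\zeta')$ as $k\to\infty$ and $\zeta'\to\zeta$. Since $U,E$ are compact and the coefficients are continuous,
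\begin{align}\label{semi}
\mathcal O\uv(\zeta)\le\liminf_k\mathcal Ow_k(\zeta_k)\le\limsup_k\mathcal Ow_k(\zeta_k)\le\mathcal O\bar v(\zeta)\qquad\text{if }\zeta_k\to\zeta\text{ and }\mathcal O\in\{\cN,\cM\}.
\end{align}
In particular, $\cN$ and $\cM$ preserve both kinds of semicontinuity.

\begin{lem}\label{lem:point}
At every point with $t<T$, a supersolution satisfies $w\ge\cN w$ and a subsolution satisfies $w\le\cN w\vee\cM w$.
\end{lem}
\begin{proof}
For a supersolution, let $\zeta_j$ minimize $w+j|\cdot-\zeta|^2$ on a compact neighbourhood of $\zeta$. Then $\zeta_j\to\zeta$, $w(\zeta_j)\to w(\zeta)$, and $J^-w(\zeta_j)\neq\emptyset$ for large $j$. So the inequality holds at $\zeta_j$, and it passes to the limit because $\cN w$ is l.s.c. For a subsolution, maximize $w-j|\cdot-\zeta|^2$ instead.
\end{proof}

\subsection{Some preliminary results}
We take for granted existence and uniqueness for Lipschitz BSDEs with jumps \cite{BBP}, which makes \eqref{payoff} well posed, and comparison for Brownian BSDEs \cite{EPQ}. We quote two further facts. The first is the non-linear Feynman--Kac formula. Let $\check X$ denote the diffusion $d\check X=a\,dr+\sigma\,dW$, without jumps.

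\begin{prop}[{\cite[Theorem 3.2]{Pardoux}, \cite[Theorem 4.1]{EPQ}}]\label{prop:fk}
Let $\tilde f(t,x,y,z)$ be continuous and uniformly Lipschitz in $(y,z)$, with $\tilde f(\cdot,0,0)\in\Pi^g$. For $\check X$ started at $(t,x)$, let $w(t,x)$ be the value at time $t$ of the BSDE with driver $\tilde f(r,\check X_r,\cdot,\cdot)$ and terminal value $\psi(\check X_T)$. Then $w\in\Pi^g_c$, and $w$ is a viscosity solution of $-\partial_tw-\cL w=\tilde f(t,x,w,\sigma^\top\nabla w)$ on $[0,T)\times\R^d$. Moreover, there is a Borel function $\mathsf z$ such that, for every starting point,
\begin{align}\label{flow}
dw(r,\check X_r)=-\tilde f(r,\check X_r,w(r,\check X_r),Z_r)dr+Z_rdW_r,\qquad Z_r=\mathsf z(r,\check X_r).
\end{align}
\end{prop}

By the strong Markov property, \eqref{flow} also holds when $\check X$ starts at an $\bbF$-stopping time $\theta$ from an $\cF_\theta$-measurable state, with $\int_\theta^T|Z_r|^2dr<\infty$ a.s.

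The second fact is the monotonic limit theorem. It serves only to construct the maximal solutions that occur in \eqref{snell}.

\begin{prop}[{\cite{Peng}, \cite[Theorem 3.1]{Essaky}}]\label{prop:mono}
Let $(Y^n,Z^n,V^n,K^n)$ solve the first line of \eqref{cbsde} on $[t,\tau]$, with $K^n$ continuous. Suppose that $Y^n$ decreases to $Y$, that $\sup|Y|\in L^2$, and that $Z^n$, $V^n$ and $K^n_\tau$ are bounded in $L^2$. Then $Y$ is the first component of a solution $(Y,Z,V,K)$ of the same equation, and $V^n\to V$ in $L^1(d\Prob\otimes dr\otimes\lambda)$.
\end{prop}

The cited version has increasing limits, a fixed horizon and a compensated measure. To reduce to it, change signs, freeze the processes after $\tau$ and move the compensator into the driver. The driver remains Lipschitz because $\lambda$ is finite.

\section{A game of impulse control against a randomizing opponent}\label{sec:game}

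The following is Theorem 3.1 of \cite{P}, with Assumption~\ref{ass:loop} in place of \eqref{oldloop}.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:fwd}--\ref{ass:loop} hold.
\begin{enumerate}[a)]
\item The QVI \eqref{qvi} has exactly one viscosity solution $v$ in $\Pi^g$, and $v$ is continuous.
\item For all $(t,x)\in\cD$ and $s\in[t,T]$,
\begin{align*}
\essinf_{\nu\in\cV^{t,x}}\esssup_{u\in\cU_s^{t,x}}P_s^{t,x;u,\nu(u)}=\esssup_{u\in\cU_s^{t,x}}\essinf_{\nu\in\cV^{t,x}}P_s^{t,x;u,\nu(u)}=v(s,X^{t,x}_s).
\end{align*}
\item The family $Y_s^{t,x}:=v(s,X_s^{t,x})$ is the only element of $\mathfrak S^2$ that satisfies \eqref{snell}--\eqref{cbsde}.
\end{enumerate}
\end{thm}

\subsection{Some preliminary estimates}
For $\rho\ge3$, consider the $C^{1,2}$ weight
\begin{align}\label{weight}
\phi_\rho(t,x):=e^{c_\rho(T-t)}\big(1+((|x|-K_0)^+)^\rho\big).
\end{align}
By \eqref{inward}, no impulse of either player increases $\phi_\rho$. Since $a$ and $\sigma$ grow linearly, we may fix $c_\rho$ so large that
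\begin{align}\label{lyap}
-\partial_t\phi_\rho-\cL\phi_\rho-k_f\big(\phi_\rho+|\sigma^\top\nabla\phi_\rho|\big)\ge\phi_\rho.
\end{align}
Let $\phi$ be a multiple of some $\phi_\rho$ that dominates $|\psi|$, $|f(\cdot,0,0)|$ and $\chi$, and also $|h|$ when $\cN=h$.

Fix $(t,x)$, $s\in[t,T]$ and an impulse control $u$ from time $s$ with $N<\infty$ a.s., and write $X=X^{t,x;u}$. The variable
\begin{align*}
\Theta:=\phi(t,x)\vee\sup_{r\in[t,T]}\phi(r,X_r)
\end{align*}
dominates $\phi$ at every state visited, including those between simultaneous impulses. For every $\rho$, the process $\phi_\rho(r,X_r)$ is a non-negative local supermartingale, so $\Prob(\sup_r\phi_\rho(r,X_r)>y)\le\phi_\rho(t,x)/y$. Hence \emph{all moments of $\Theta$ are bounded uniformly in $u$}. If $u\in\bar\cU_s$, then $N\le\Xi_T/\delta\in L^2$, and so $N\Theta\in L^{3/2}$.

The next two lemmas are forms of standard BSDE estimates. They concern \cadlag\ processes on an interval $[s,\theta]$, $\theta\in\cT_s$, that satisfy
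\begin{align}\label{semimart}
d\cY_r=-f(r,X_r,\cY_r,Z_r)dr+Z_rdW_r+\int_EV_r(e)\mu(dr,de)+dB_r,\qquad\cY_{s-}=y.
\end{align}
Here $y$ is $\cF_s$-measurable, $Z$ and $V$ are predictable and a.s.\ square integrable, and $B$ is adapted and of finite variation, with $B_{s-}=0$ and possibly a jump at $s$. We write $\Xi_{r+}:=\sum_{j\le N}\one_{[\tau_j\le r]}\ell_j$ and $P_{r+}:=P_r+\Xi_{r+}-\Xi_r$.

\begin{lem}\label{lem:lin}
Let $u\in\bar\cU_s$, $\nu\in\bar\cV$ and $\sup|\cY|\in L^2$. Let $P$ solve \eqref{payoff}, possibly with another square integrable terminal value at a horizon $\tau\ge\theta$. Denote by $A^+$ and $A^-$ the positive and negative variations on $[s,\theta]$ of the measure
\begin{align*}
dA_r:=d\Xi_{r+}-dB_r-\int_E\big(V_r(e)+\chi(r,X_r,e)\big)\nu_r(e)\lambda(de)dr.
\end{align*}
Then, for $\eps\ge0$ and either choice of sign,
\begin{align}\label{lin}
\E\big[\big(\pm(y-P_s)-e^{k_fT}\eps\big)^+\big]\le C_\nu\big\|\big((\cY_\theta-P_{\theta+})^\pm+A^\pm-\eps\big)^+\big\|_{3/2},
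\end{align}
where $C_\nu$ depends only on $k_f$, $T$, $\lambda(E)$ and $\sup\nu$.
\end{lem}
\begin{proof}
Let $D_r:=\cY_r-P_{r+}$. Write the difference of the two values of $f$ as $\alpha D+\vartheta\cdot(Z-Q)$, with $|\alpha|,|\vartheta|\le k_f$. Then $D_{s-}=y-P_s$ and
\begin{align*}
dD=-\alpha D\,dr+(Z-Q)(dW-\vartheta\,dr)+\int_E(V-R)\big(\mu(dr,de)-\nu\lambda(de)dr\big)-dA.
\end{align*}
Let $L\ge0$ be the value at $\theta$ of the stochastic exponential of $\int_s^\cdot\vartheta\,dW+\int_s^\cdot\!\int_E(\nu-1)(\mu(dr,de)-\lambda(de)dr)$. As $\vartheta$ and $\nu$ are bounded and $\lambda$ is finite, $\E[L|\cF_s]=1$ and $\|L\|_3\le C_\nu$. By Girsanov's theorem, the two stochastic integrals in $dD$ are local martingales under $L\cdot\Prob$. Multiply $D$ by $\exp(\int_s^\cdot\alpha\,dr)\le e^{k_fT}$ and localize. Since $L\sup|D|$ is integrable, we obtain
\begin{align*}
\pm(y-P_s)\le e^{k_fT}\,\E\big[L\,(D_\theta^\pm+A^\pm)\,\big|\,\cF_s\big].
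\end{align*}
Subtract $e^{k_fT}\eps$ and apply H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:energy}
Suppose that $|y|\vee\sup|\cY|\le\Theta$, that $|V|\le2\Theta$ at the atoms of $\mu$, and that $B=B'-B''$ with $B',B''$ non-negative and non-decreasing. Then
\begin{align*}
\|B'_\theta\|_2+\E\Big[\int_s^\theta|Z_r|^2dr\Big]^{1/2}\le C(1+\|B''_\theta\|_2),
\end{align*}
where $C$ depends only on $(t,x)$, $\phi$ and the coefficients.
\end{lem}
\begin{proof}
By stopping, we may assume that $z:=\E[\int_s^\theta|Z_r|^2dr]^{1/2}$ is finite. The $\mu$-integral has total variation at most $J:=2\Theta\mu([0,T]\times E)$, and $|f|\le(1+k_f)\Theta+k_f|Z|$. Put $c:=\|\Theta+J+B''_\theta\|_2$. Solving \eqref{semimart} for $B'$ gives $\|B'_\theta\|_2\le C(c+z)$. It\^o's formula for $\cY^2$, with the squared jumps discarded, gives $z^2\le Cc(c+z+\|B'_\theta\|_2)$. Hence $z\le Cc$, and the claim follows.
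\end{proof}

\section{Viscosity properties and bounds on the game values}\label{sec:visc}

We solve \eqref{pen} and pass to the limit, for either choice of $\cN$. We then take $\cN=\cW$ and construct a feedback strategy for each player.

\subsection{The penalized equation}

\begin{prop}\label{prop:pen}
There are continuous functions $v_{n,m}$, $n,m\ge1$, non-decreasing in $m$, with $|v_{n,m}|\le\phi$ and $v_{n,m}(T,\cdot)=\psi$, such that $w=v_{n,m}$ and $H:=m(\cN w-w)^+-n\cK w$ have the following properties.
\begin{enumerate}[a)]
\item For $t<T$, we have $F(\zeta,w(\zeta),\cdot)\le H(\zeta)$ on $J^+w(\zeta)$ and $F(\zeta,w(\zeta),\cdot)\ge H(\zeta)$ on $J^-w(\zeta)$.
\item For every impulse control from time $s$ with $N<\infty$ a.s., the process $\cY_r=w(r,X_r)$ satisfies \eqref{semimart} on $[s,T]$ with $y=w(s,X_s^{t,x})$ and
\begin{align*}
V_r(e)=G_ew(r,X_{r-})-\chi(r,X_{r-},e),\qquad B_r=\sum_{j\le N}\one_{[\tau_j\le r]}\Delta_jw-\int_s^rH(r',X_{r'})dr'.
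\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
For continuous $w$ with $|w|\le\phi$, let $\Gamma w$ be the function given by Proposition~\ref{prop:fk} for the driver
\begin{align*}
f_w(t,x,y,z):=f(t,x,y,z)+m(\cN w(t,x)-y)^+-n\int_E\big(w(t,x+\gamma)+\chi-y\big)^-\lambda(de).
\end{align*}
The added terms are non-increasing in $y$ and non-decreasing in $w$ and $m$. By comparison, $\Gamma w$ is non-decreasing in $w$ and $m$. Impulses do not increase $\phi$, so the $m$-term vanishes at $y=\phi$ and the $n$-term vanishes at $y=-\phi$. By \eqref{lyap}, $\phi(r,\check X_r)$ is therefore a supersolution of the BSDE and $-\phi(r,\check X_r)$ is a subsolution. Thus $|\Gamma w|\le\phi$.

Put $c:=m+n\lambda(E)$ and $\kappa(t):=\eta e^{2c(T-t)}$, with $\eta\ge0$. If $|w-w'|\le2\kappa\phi$, then $f_w\le f_{w'}+2c\kappa\phi=f_{w'}-\dot\kappa\phi$. By \eqref{flow} and \eqref{lyap}, $(\Gamma w'+\kappa\phi)(r,\check X_r)$ is then a supersolution of the BSDE with driver $f_w$. Hence $\Gamma w\le\Gamma w'+\kappa\phi$, and the same holds with $w,w'$ exchanged. So $\Gamma$ halves distances in the norm $\sup e^{-2c(T-t)}|w|/\phi$.

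Let $v_{n,m}$ be its fixed point. It is non-decreasing in $m$ because the iterates $\Gamma^k0$ are. At $y=w(t,x)$ we have $f_w=f+H$, so a) follows from Proposition~\ref{prop:fk}. For b), apply \eqref{flow} between the finitely many atoms of $\mu$ and impulse times, and add the jumps.
\end{proof}

For $\cY=v_{n,m}(\cdot,X)$, the measure in Lemma~\ref{lem:lin} is therefore, with $w=v_{n,m}$,
\begin{align}\label{key}
dA=\sum_{j\le N}(\ell_j-\Delta_jw)\,\delta_{\tau_j}+\Big(m(\cN w-w)^+-\int_E\big(n(G_ew)^-+\nu_r(e)G_ew\big)\lambda(de)\Big)(r,X_{r-})\,dr,
\end{align}
where $\delta_{\tau_j}$ is the unit mass at $\tau_j$. The integrand over $E$ is non-negative when $\nu\le n$, and it vanishes when $\nu=n\one_{[G_ew<0]}$. Both game bounds and the Snell envelope will be read off from \eqref{key}.

\subsection{Viscosity properties of the limit}

\begin{prop}\label{prop:limit}
Let $w_k:=v_{n_k,m_k}$ with $m_k/n_k\to\infty$. The lower relaxed limit $\uv$ is a supersolution. If also $n_k\to\infty$, the upper relaxed limit $\bar v$ is a subsolution.
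\end{prop}
\begin{proof}
\emph{Supersolution inequality.} Let $t<T$ and $(p,q,M)\in\bar J^-\uv(\zeta)$. Along a subsequence, there are $\zeta_k\to\zeta$ with $w_k(\zeta_k)\to\uv(\zeta)$ and elements of $J^-w_k(\zeta_k)$ converging to $(p,q,M)$ \cite[Proposition 4.3 and Lemma 6.1]{CIL}. The corresponding values $F_k$ of $F$ converge to $F_\infty:=F(\zeta,\uv(\zeta),p,q,M)$, and
\begin{align*}
F_k\ge m_k(\cN w_k-w_k)^+(\zeta_k)-n_k\cK w_k(\zeta_k).
\end{align*}
Since $\cK w_k\le2\lambda(E)\phi$, dividing by $m_k$ and using \eqref{semi} gives $\uv\ge\cN\uv$ at $\zeta$. If $\uv<\cM\uv$ at $\zeta$, then $w_k<\cM w_k$ at $\zeta_k$ for large $k$. Hence $\cK w_k(\zeta_k)=0$ and $F_\infty\ge0$.

\emph{Subsolution inequality.} Approximate an element of $\bar J^+\bar v(\zeta)$ in the same way. We may assume that $\bar v>\cN\bar v$ at $\zeta$. By \eqref{semi}, the $m$-term then vanishes for large $k$, so $F_k+n_k\cK w_k(\zeta_k)\le0$. This gives $F_\infty\le0$ and $\cK w_k(\zeta_k)\to0$. Fatou's lemma yields $\cK\bar v(\zeta)=0$. The set $\{e:G_e\bar v(\zeta)<0\}$ is thus open in $E$ and $\lambda$-null, hence empty. So $\bar v\le\cM\bar v$ at $\zeta$.

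\emph{Terminal conditions.} Suppose that $\bar v(T,\cdot)>\psi$ somewhere. Apply Lemma~\ref{lem:off} at time $T$ to the pair $(\bar v,\psi)$. As $\psi\ge\cN\psi$, we find $\zeta_0=(T,x_0)$ and a number $c$ with
\begin{align*}
\psi(x_0)\vee\cN\bar v(\zeta_0)<c<\bar v(\zeta_0).
\end{align*}
By \eqref{semi}, $\psi\vee\cN w_k<c$ for large $k$ on a compact neighbourhood $O$ of $\zeta_0$ in $\cD$. Let $\varphi:=\Lambda|x-x_0|^2+\Lambda^2(T-t)$, with $\Lambda$ so large that $\phi-\varphi<c$ on the relative boundary of $O$. For infinitely many $k$, the maximum of $w_k-\varphi$ over $O$ exceeds $c$. A maximizer is then interior to $O$ and has $w_k>c$. So $t<T$ and $H\le0$ at that point. Proposition~\ref{prop:pen}\,a) gives $\Lambda^2\le C(1+\Lambda)$, with $C$ independent of $\Lambda$ and $k$. This is false for large $\Lambda$.

Suppose next that $\uv(T,\cdot)<\psi$ somewhere. Since $\psi\le\cM\psi$, Lemma~\ref{lem:off} applied to $(\psi,\uv)$ gives $\uv(\zeta_0)<c<\psi(x_0)\wedge\cM\uv(\zeta_0)$. At a minimizer of $w_k+\varphi$ we now have $t<T$ and $w_k<\cM w_k$. Hence $H\ge0$ there, and the same contradiction follows.
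\end{proof}

\begin{cor}\label{cor:v}
There is exactly one viscosity solution $v$ in $\Pi^g$. It is continuous, and $\sup_{m\ge n^2}|v_{n,m}-v|\to0$ locally uniformly as $n\to\infty$. The functions $v_n:=\lim_{m}v_{n,m}$ are l.s.c., satisfy $v_n\ge\cN v_n$ for $t<T$, and converge to $v$.
\end{cor}
\begin{proof}
Let $n_k\to\infty$ and $m_k\ge n_k^2$. Propositions~\ref{prop:limit} and \ref{prop:comp} give $\bar v\le\uv$, so $v_{n_k,m_k}$ converges locally uniformly to a continuous solution $v$. Any solution $\tilde v\in\Pi^g$ satisfies $\tilde v^*\le v\le\tilde v_*$ by Proposition~\ref{prop:comp}, and so equals $v$. In particular, the limit does not depend on the sequence, which gives the uniformity in $m$.

As an increasing limit of continuous functions, $v_n$ is the lower relaxed limit of $(v_{n,m})_m$. It is therefore a supersolution, and Lemma~\ref{lem:point} applies.
\end{proof}

For $\cN=\cW$, this is Theorem~\ref{thm:main}\,a). We keep $\cN=\cW$ for the rest of the section and fix $(t,x)$ and $s\in[t,T]$.

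\subsection{The lower bound}

\begin{prop}\label{prop:lower}
For every $\eps>0$ there is a $u\in\cU_s^{t,x}$ such that $P_s^{t,x;u,\nu}\ge v(s,X_s^{t,x})-e^{k_fT}\eps$ for all $\nu\in\bar\cV$.
\end{prop}
\begin{proof}
The sets $I_j:=\{v\le\cW v+2^{-j}\eps\}$ are closed and decreasing. Let $b^*(t,x)$ be a Borel choice of maximizer in $\cW v(t,x)$, and define recursively
\begin{align*}
\tau_j:=\inf\{r\ge s:(r,X_r^{t,x;[u]_{j-1}})\in I_j\}\wedge T,\qquad\beta_j:=b^*(\tau_j,X_j^-).
\end{align*}
These have the measurability required of a feedback control. On $[s,\tau_j)$, the path $X^{t,x;[u]_j}$ equals $X^{t,x;[u]_{j-1}}$ and so avoids $I_j\supset I_{j+1}$. Hence $\tau_{j+1}\ge\tau_j$. By right-continuity,
\begin{align}\label{gain}
\ell_j-\Delta_jv\le2^{-j}\eps\qquad\text{for }j\le N.
\end{align}
Put $w_n:=v_{n,n^2}$ and $\theta_k:=\tau_k\wedge\inf\{r\ge s:|X_r^{t,x;[u]_k}|\ge k\}$. Before $\theta_k$, the state lies in a fixed ball and $v>\cW v+2^{-k}\eps$. By Corollary~\ref{cor:v}, for each $k$ and all large $n$,
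\begin{align}\label{off}
w_n>\cW w_n\quad\text{along the path on }[s,\theta_k).
\end{align}

\textbf{Step 1:} \emph{The control is admissible.} Apply Lemma~\ref{lem:energy} on $[s,\theta_k]$ to $w_n(\cdot,X^{t,x;[u]_k})$. By \eqref{off} and Proposition~\ref{prop:pen}\,b), we may take
\begin{align*}
B'=\sum_j(\Delta_jw_n)^++n\int\cK w_n\,dr,\qquad B''=\sum_j(\Delta_jw_n)^-,
\end{align*}
where the sums run over the impulses of $[u]_k$ made so far. As $n\to\infty$, $\Delta_jw_n\to\Delta_jv$ in $L^2$ by dominated convergence. By \eqref{gain}, $(\Delta_jv)^-\le2^{-j}\eps$ and $\ell_j\le(\Delta_jv)^++2^{-j}\eps$. Therefore
\begin{align*}
\Big\|\sum_{j\le k\wedge N}\one_{[\tau_j\le\theta_k]}\ell_j\Big\|_2\le C(1+\eps),
\end{align*}
with $C$ independent of $k$. For fixed $j$, the path on $[s,\tau_j)$ is bounded and is the same for all $k\ge j$, so $\tau_j\le\theta_k$ for large $k$. Fatou's lemma gives $\Xi_T\in L^2$. Thus $u\in\cU_s^{t,x}$ and $N<\infty$ a.s.

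\textbf{Step 2:} \emph{The payoff.} Fix $\nu\in\bar\cV$ and write $P=P^{t,x;u,\nu}$. Apply Lemma~\ref{lem:lin} to $w_n(\cdot,X)$ with $\theta=\theta_k$. For large $n$, we have $\nu\le n$, so \eqref{key}, \eqref{off} and \eqref{gain} give
\begin{align*}
A^+\le\sum_{j\le N}(\ell_j-\Delta_jw_n)^+\le\eps+\sum_{j\le N}|\Delta_jw_n-\Delta_jv|.
\end{align*}
The last sum tends to $0$ and is dominated by $4N\Theta\in L^{3/2}$. Letting $n\to\infty$ in \eqref{lin} gives
\begin{align*}
\E\big[\big(v(s,X_s^{t,x})-P_s-e^{k_fT}\eps\big)^+\big]\le C_\nu\|v(\theta_k,X_{\theta_k})-P_{\theta_k+}\|_{3/2}.
\end{align*}
Almost surely $\theta_k=T$ for large $k$, and $v(T,X_T)=P_T$. So the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Define $\nu^n\in\cV^{t,x}$ by $\nu^n(u)_r(e):=n\one_{[r>t]}\one_{[G_ev_n(r,X^{t,x;u}_{r-})<0]}$. Then $P_s^{t,x;u,\nu^n(u)}\le v_n(s,X_s^{t,x})$ for all $u\in\bar\cU_s$.
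\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:lin} to $v_{n,m}(\cdot,X)$ with $\theta=T$, $\eps=0$ and the minus sign. The terminal values agree, and \eqref{key} gives
\begin{align*}
A^-\le\sum_{j\le N}(\Delta_jv_{n,m}-\ell_j)^++\int_s^T\!\!\int_E\big(n(G_ev_{n,m})^-+\nu^n(u)_r(e)\,G_ev_{n,m}\big)(r,X_{r-})\lambda(de)dr.
\end{align*}
Let $m\to\infty$. The sum tends to $0$ because $v_n\ge\cW v_n$ before time $T$. The integrand tends to $0$ by the definition of $\nu^n$. The whole expression is dominated by $(2N+3n\lambda(E)T)\Theta\in L^{3/2}$, so \eqref{lin} gives the claim.
\end{proof}

By the last two propositions,
\begin{align*}
v(s,X_s^{t,x})-e^{k_fT}\eps\le\esssup_{u\in\cU_s^{t,x}}\essinf_{\nu\in\cV^{t,x}}P_s^{t,x;u,\nu(u)}\le\essinf_{\nu\in\cV^{t,x}}\esssup_{u\in\cU_s^{t,x}}P_s^{t,x;u,\nu(u)}\le v_n(s,X_s^{t,x}).
\end{align*}
Letting $\eps\to0$ and $n\to\infty$ proves Theorem~\ref{thm:main}\,b). Note that both strategies achieve their bounds against all opponents, whether in feedback form or not.

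\section{Probabilistic representation}\label{sec:rep}

We now take $\cN=h$ and $\Psi:=\one_{[t<T]}h+\one_{[t=T]}\psi$, and write $v^h$ for the solution given by Corollary~\ref{cor:v}. There are no impulses, so $X=X^{t,x}$. For $\tau\in\cT_t$, let $P^{\tau,\nu}$ solve \eqref{payoff} with horizon $\tau$ and terminal value $\Psi(\tau,X_\tau)$. All processes are frozen after $\tau$.

The next lemma is the dual formula of \cite{KMPZ}; see also \cite{KP}. We include the usual argument because our horizon is random.

\begin{lem}\label{lem:dual}
The BSDE \eqref{cbsde} has a maximal solution, and $Y_s^{t,x;\tau}=\essinf_{\nu\in\bar\cV}P_s^{\tau,\nu}$.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:lin} with $\eps=0$ as a comparison theorem. Any solution of \eqref{cbsde} has $A^+=0$, so it lies below every $P^{\tau,\nu}$. It remains to show that the essential infimum is a solution.

Let $(Y^n,Z^n,V^n)$ solve the Lipschitz BSDE obtained from the first line of \eqref{cbsde} by setting $dK^n_r=n\int_E(V^n_r+\chi)^-\lambda(de)dr$. It has $A^+=0$ for all $\nu\le n$, and $A=0$ for $\nu=n\one_{[V^n+\chi<0]}$. Hence $Y^n$ is the least of the $P^{\tau,\nu}$ with $\nu\le n$, and it decreases to the essential infimum.

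By \eqref{lyap}, the process $-\phi(\cdot,X)$, whose jumps are non-negative, has $A^+=0$ for every $\nu$. Likewise, $\phi(\cdot,X)$ has $A^-=0$ for $\nu=0$. Thus $|Y^n|\le\Theta$. The jumps of $Y^n$ are the values of $V^n$ at the atoms of $\mu$, so these values are at most $2\Theta$ in modulus and $V^n$ is bounded in $L^2$. Lemma~\ref{lem:energy}, with $B''=0$, bounds $Z^n$ and $K^n_\tau$. By Proposition~\ref{prop:mono}, the limit solves the first line of \eqref{cbsde}. It satisfies the constraint because $\E\int_t^\tau\!\int_E(V^n+\chi)^-\lambda(de)dr=\E[K_\tau^n]/n\to0$.
\end{proof}

\begin{prop}\label{prop:snell}
For all $s\in[t,T]$, we have $\esssup_{\tau\in\cT_s}Y_s^{t,x;\tau}=v^h(s,X_s)$.
\end{prop}
\begin{proof}
Given $\tau\in\cT_s$, repeat the proof of Proposition~\ref{prop:upper} with $\theta=\tau$ and no impulses. The only new term in \eqref{lin} is $(v_{n,m}-\Psi)^-(\tau,X_\tau)$. It is at most $2\Theta$, and it tends to $0$ as $m\to\infty$ because $v_n\ge\Psi$. Hence $Y_s^{t,x;\tau}\le P_s^{\tau,\nu^n}\le v_n(s,X_s)\to v^h(s,X_s)$.

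Conversely, let $\tau:=\inf\{r\ge s:(v^h-h)(r,X_r)\le\eps\}\wedge T$ and $\theta_k:=\tau\wedge\inf\{r\ge s:|X_r|\ge k\}$. Fix $\nu\in\bar\cV$ and apply Lemma~\ref{lem:lin} to $v_{n,n^2}(\cdot,X)$ with $\theta=\theta_k$. For large $n$, we have $v_{n,n^2}>h$ along the path on $[s,\theta_k)$, so $A^+=0$ by \eqref{key}. Let $n\to\infty$ and then $k\to\infty$ in \eqref{lin}. Since $\theta_k=\tau$ eventually and $(v^h-\Psi)(\tau,X_\tau)\le\eps$, we get $P_s^{\tau,\nu}\ge v^h(s,X_s)-e^{k_fT}\eps$. Now take the infimum over $\nu$, use Lemma~\ref{lem:dual} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,c)]
Let $v$ solve \eqref{qvi} and put $h:=\cW v$. Then $h\in\Pi^g_c$ and $h(T,\cdot)\le\psi$. As $v$ also solves the equation with frozen obstacle $h$, we have $v^h=v$. The family $v(s,X_s^{t,x})$ belongs to $\mathfrak S^2$, and it satisfies \eqref{snell}--\eqref{cbsde} by Proposition~\ref{prop:snell}.

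Conversely, let $Y\in\mathfrak S^2$ satisfy \eqref{snell}--\eqref{cbsde}. Taking $t=T$ gives $Y(T,\cdot)=\psi$, so we may choose $h:=\cW Y$. Proposition~\ref{prop:snell} gives $Y_s^{t,x}=v^h(s,X_s^{t,x})$, and in particular $Y(t,x)=v^h(t,x)$. Thus $h=\cW v^h$, which means that $v^h$ solves \eqref{qvi}. By uniqueness, $v^h=v$.
\end{proof}

\appendix
\section{Comparison principle}\label{app}

Let $\bar w\in\Pi^g$ be u.s.c.\ and $\uw\in\Pi^g$ be l.s.c. Choose $\rho$ so large that $(|\bar w|+|\uw|)/\phi_\rho\to0$ as $|x|\to\infty$, uniformly in $t$. The following lemma is the only place where Assumption~\ref{ass:loop} is invoked.

\begin{lem}\label{lem:off}
Fix $t\in[0,T]$ and suppose that $\eta:=\sup_x\,(\bar w-\uw)(t,x)/\phi_\rho(t,x)>0$. Then the supremum is attained at a point where neither of the following holds:
\begin{align*}
\text{\rm(i)}\ \ \bar w\le\cN\bar w\ \text{ and }\ \uw\ge\cN\uw,\qquad\qquad\text{\rm(ii)}\ \ \bar w\le\cM\bar w\ \text{ and }\ \uw\ge\cM\uw.
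\end{align*}
\end{lem}
\begin{proof}
We suppress $t$. The set $S$ of maximizers is non-empty and compact. On $S$, the function $\uw=\bar w-\eta\phi_\rho$ is both l.s.c.\ and u.s.c., hence continuous.

If (i) holds at $x\in S$, then $\cN=\cW$, since $\bar w(x)>\uw(x)$. Choose $b$ attaining $\cW\bar w(x)$ and put $x':=x+\xi(x,b)$. Then
\begin{align*}
\bar w(x)\le\bar w(x')-\ell(x,b),\qquad\uw(x)\ge\cW\uw(x)\ge\uw(x')-\ell(x,b).
\end{align*}
If (ii) holds at $x\in S$, choose $e$ attaining $\cM\uw(x)$ and put $x':=x+\gamma(x,e)$. Then
\begin{align*}
\bar w(x)\le\bar w(x')+\chi(x,e),\qquad\uw(x)\ge\cM\uw(x)=\uw(x')+\chi(x,e).
\end{align*}
In both cases,
\begin{align*}
\eta\phi_\rho(x)=(\bar w-\uw)(x)\le(\bar w-\uw)(x')\le\eta\phi_\rho(x')\le\eta\phi_\rho(x),
\end{align*}
so all these inequalities are equalities. Hence $x'\in S$, and $\uw(x)$ equals $\cW_S\uw(x)$ in the first case and $\cM_S\uw(x)$ in the second. By Assumption~\ref{ass:loop}, this cannot happen at every $x\in S$.
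\end{proof}

\begin{prop}\label{prop:comp}
If $\bar w\in\Pi^g$ is a subsolution and $\uw\in\Pi^g$ is a supersolution, then $\bar w\le\uw$.
\end{prop}
\begin{proof}
Otherwise $(\bar w-\uw)/\phi_\rho$ has a positive maximum $\eta$ on $\cD$, attained at some time $t_0<T$. Let $\zeta_0=(t_0,x_0)$ be given by Lemma~\ref{lem:off}. Since (i) fails, Lemma~\ref{lem:point} gives $\bar w>\cN\bar w$ at $\zeta_0$, and then also $\bar w\le\cM\bar w$. Since (ii) fails as well, we have
\begin{align}\label{strict}
\bar w>\cN\bar w\quad\text{and}\quad\uw<\cM\uw\qquad\text{at }\zeta_0.
\end{align}

The rest is the usual doubling of variables. Put $\varphi:=\eta\phi_\rho+|\zeta-\zeta_0|^4$, so that $\bar w-\varphi-\uw$ has the strict maximum $0$ at $\zeta_0$. Let $O$ be a compact neighbourhood of $\zeta_0$ in $[0,T)\times\R^d$. For $k_j\ge j$, let $(\zeta_j,\zeta_j')$ maximize
\begin{align*}
(\bar w-\varphi)(t,x)-\uw(t',x')-\tfrac j2|x-x'|^2-\tfrac{k_j}2|t-t'|^2
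\end{align*}
over $O\times O$. As in \cite[Lemma 3.1]{CIL}, $\zeta_j,\zeta_j'\to\zeta_0$ and $j|x_j-x_j'|^2\to0$, while $\bar w(\zeta_j)\to\bar w(\zeta_0)$ and $\uw(\zeta_j')\to\uw(\zeta_0)$. Also $|t_j-t_j'|^2\le C/k_j$, with $C$ independent of $k_j$. By uniform continuity, we may therefore choose $k_j$ so large that
\begin{align*}
d_j:=|a(\zeta_j)-a(\zeta_j')|+|\sigma(\zeta_j)-\sigma(\zeta_j')|\le C|x_j-x_j'|+1/j.
\end{align*}

Apply the theorem on sums \cite[Theorem 3.2]{CIL} in all variables and keep the spatial blocks of the matrices. With $p_j:=k_j(t_j-t_j')$ and $q_j:=j(x_j-x_j')$, it gives symmetric matrices $M_j,M_j'$ such that
\begin{align*}
\big(p_j+\partial_t\varphi(\zeta_j),\,q_j+\nabla\varphi(\zeta_j),\,M_j+\nabla^2\varphi(\zeta_j)\big)\in\bar J^+\bar w(\zeta_j),\qquad(p_j,q_j,M_j')\in\bar J^-\uw(\zeta_j'),
\end{align*}
and $y^\top M_jy-y'^\top M_j'y'\le3j|y-y'|^2$ for all $y,y'\in\R^d$. By semicontinuity, the two inequalities in \eqref{strict} persist at $\zeta_j$ and $\zeta_j'$, respectively, for large $j$. So $F\le0$ at the first jet and $F\ge0$ at the second. Subtracting gives
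\begin{align*}
-(\partial_t\varphi+\cL\varphi)(\zeta_j)&\le k_f\big(|\bar w(\zeta_j)-\uw(\zeta_j')|+|\sigma^\top\nabla\varphi|(\zeta_j)\big)\\
&\quad+Cj\big(|x_j-x_j'|d_j+d_j^2\big)+\sup_{y,z}|f(\zeta_j,y,z)-f(\zeta_j',y,z)|.
\end{align*}
The second line tends to $0$. In the limit, $-\partial_t\phi_\rho-\cL\phi_\rho\le k_f(\phi_\rho+|\sigma^\top\nabla\phi_\rho|)$ at $\zeta_0$, which contradicts \eqref{lyap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} G.~Barles, R.~Buckdahn, and E.~Pardoux. Backward stochastic differential equations and integral-partial differential equations. \emph{Stoch. Stoch. Rep.}, 60:57--83, 1997.

\bibitem{BP} G.~Barles and B.~Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.}, 26:1133--1148, 1988.

\bibitem{BL} A.~Bensoussan and J.-L. Lions. \emph{Impulse Control and Quasi-Variational Inequalities}. Gauthier-Villars, 1984.

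\bibitem{CCP} S.~Choukroun, A.~Cosso, and H.~Pham. Reflected BSDEs with nonpositive jumps, and controller-and-stopper games. \emph{Stochastic Process. Appl.}, 125:597--633, 2015.

\bibitem{Cosso} A.~Cosso. Stochastic differential games involving impulse controls and double-obstacle quasi-variational inequalities. \emph{SIAM J. Control Optim.}, 51:2102--2131, 2013.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{DHM} B.~Djehiche, S.~Hamad\`ene, and M.-A. Morlais. Viscosity solutions of systems of variational inequalities with interconnected bilateral obstacles. \emph{Funkcial. Ekvac.}, 58:135--175, 2015.

\bibitem{EPQ} N.~El Karoui, S.~Peng, and M.-C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance}, 7:1--71, 1997.

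\bibitem{Essaky} E.~H. Essaky. Reflected backward stochastic differential equation with jumps and RCLL obstacle. \emph{Bull. Sci. Math.}, 132:690--710, 2008.

\bibitem{IK} H.~Ishii and S.~Koike. Viscosity solutions of a system of nonlinear second-order elliptic PDEs arising in switching games. \emph{Funkcial. Ekvac.}, 34:143--155, 1991.

\bibitem{KMPZ} I.~Kharroubi, J.~Ma, H.~Pham, and J.~Zhang. Backward SDEs with constrained jumps and quasi-variational inequalities. \emph{Ann. Probab.}, 38:794--840, 2010.

\bibitem{KP} I.~Kharroubi and H.~Pham. Feynman--Kac representation for Hamilton--Jacobi--Bellman IPDE. \emph{Ann. Probab.}, 43:1823--1865, 2015.

\bibitem{Pardoux} E.~Pardoux. Backward stochastic differential equations and viscosity solutions of systems of semilinear parabolic and elliptic PDEs of second order. In \emph{Stochastic Analysis and Related Topics VI}, pages 79--127. Birkh\"auser, 1998.

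\bibitem{Peng} S.~Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields}, 113:473--499, 1999.

\bibitem{Pnonlocal} M.~Perninge. Probabilistic representation of viscosity solutions to quasi-variational inequalities with non-local drivers. \emph{ESAIM Control Optim. Calc. Var.}, 29:25, 2023.

\bibitem{Pgame} M.~Perninge. Optimal stopping of BSDEs with constrained jumps and related zero-sum games. \emph{Stochastic Process. Appl.}, 173, 2024.

\bibitem{Pstop} M.~Perninge. Optimal stopping of BSDEs with constrained jumps and related double obstacle PDEs. arXiv:2402.17541, 2024.

\bibitem{P} M.~Perninge. Probabilistic representation for viscosity solutions to double-obstacle quasi-variational inequalities. arXiv:2409.04207, 2024.

\bibitem{Pnext} M.~Perninge. Zero-sum stochastic differential games of impulse control with random intervention costs. arXiv:2505.07666, 2025.

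\bibitem{RZ} C.~Reisinger and Y.~Zhang. Error estimates of penalty schemes for quasi-variational inequalities arising from impulse control problems. arXiv:1901.07841, 2019.

\end{thebibliography}
\end{document}
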